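\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Class field towers via class group structure]
{The length of \(p\)-class field towers\\ via class group structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


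\begin{abstract}
Let \(p\) be an odd prime and \(K\) a complex quadratic field.
We prove that the \(p\)-class field tower of \(K\) has exactly two stages
if and only if \(\Cl_p(K)\) is of type \((q',q)\) with \(q'\ge q>1\)
and the real subfield \(L\) of the Hilbert \(p\)-class field of \(K\)
has \(p\)-class number \(q\).
Whenever \(K\) has \(p\)-class rank two and \(\Cl_p(L)\) is cyclic,
we identify the commutator subgroup of the tower group
with a quotient of two principal congruence subgroups
in the norm one group of a quaternion order,
and we obtain a closed formula for the length of the tower.
In this situation the Hilbert \(p\)-class field has a \(p\)-class group of type
\((p^r,p^s,p^t)\) with \(t\le s\le r\le s+t\).
If \(r<s+t\), the tower has degree \(p^{3r}\h_p(K)\) and at most three stages.
In particular, every complex quadratic field in section \(\mathrm{E}\)
of Scholz and Taussky has a \(3\)-class field tower of length three.
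The structure theorems extend to CM-fields, include the prime \(3\),
and are proved without machine computation.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:Intro}

The ideals of a number field \(K\) become principal in its Hilbert class field,
but this field can have ideal classes of its own.
For a prime \(p\), iteration yields the tower of Hilbert \(p\)-class fields
\[K=K_0\le K_1\le K_2\le\ldots\le K_\infty .\]
Its length \(\ell_p(K)\) is the derived length of the group \(G=\Gal(K_\infty\vert K)\).
In 1934, Scholz and Taussky \cite{SoTa} tried to read off this length,
for complex quadratic fields with \(3\)-class group of type \((3,3)\),
from the principalization in the unramified cyclic cubic extensions.
They arranged the principalization types in sections
and found two stages in section \(\mathrm{D}\).
Their claim of two stages for \(\Q(\sqrt{-9\,748})\), which lies in section \(\mathrm{E}\),
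was questioned by Brink and Gold \cite{BrGo}
and refuted by Bush and Mayer \cite{BuMa}.

Let \(p\) be odd and \(K\) complex quadratic.
The tower has at most one stage if \(\Cl_p(K)\) is cyclic,
and it is infinite if the \(p\)-class rank is at least three \cite{KoVe}.
For rank two there have been two lines of research.
The first is computational.
Mayer \cite{Ma3} showed how far the structure of a few class groups determines
the principalization type and the second \(3\)-class group \(G/G''\).
The \(p\)-group generation algorithm then produced the candidates for \(G\)
family by family \cite{BuMa,Ma5,Ma6,Ma7,Ma8,Ma9}.
The second line is \(p\)-adic analytic.
Bartholdi and Bush \cite{BaBu} constructed candidates of unbounded derived length
from \(\mathrm{SL}_2(\Z_3)\).
For \(p\ge 5\), Pink \cite{Pi} proved that a tower group of Zassenhaus type \((3,3)\)
is finite or open in a form of \(\mathrm{PGL}_2(\Q_p)\).
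Ahlqvist and Pink \cite{AhPi} obtained the same alternative
in ten of thirteen cases for \(p=3\), with the aid of a computer,
and Luo \cite{Lu} excluded the infinite groups in all these cases.
Luo notes that, for \(p\ge 5\), the linearity of the infinite groups
also follows from a paper of Andozhskii \cite{An}.
We were unable to consult that paper, and it may overlap with our
\S\ \ref{s:RankThree} for these primes.
As far as we know, no criterion for two stages has been given
for an arbitrary \(p\)-class group,
and no formula for the length is known outside of special families.

This article provides both.
Let \(\Cl_p(K)\) be of type \((q',q)\) with \(q'\ge q>1\),
and let \(L\) be the subfield of \(K_1\) fixed by a complex conjugation,
which has degree \(\h_p(K)=qq'\).
Our first result (Corollary \ref{c:TwoStage}) is the equivalence
\[\ell_p(K)=2\quad\Longleftrightarrow\quad\h_p(L)=q
\quad\Longleftrightarrow\quad\Cl_p(K_1)\text{ is of type }(q,q,q).\]
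Our second result (Theorems \ref{t:Structure} and \ref{t:Length})
concerns all such fields with cyclic \(\Cl_p(L)\).
For a suitable quaternion order \(\mathfrak{O}\) over \(\Z_p\) and an exponent \(\nu\), we have
\[\Gal(K_\infty\vert K_1)\simeq U/U^{p^\nu},\qquad
U=\lbrace g\in 1+p\mathfrak{O}\mid\mathrm{nrd}(g)=1\rbrace,\]
and \(\ell_p(K)\) is an explicit function of \(\nu\) and \(\Cl_p(K_1)\).
The latter group is of type \((p^r,p^s,p^t)\) with \(t\le s\le r\le s+t\).
If \(r<s+t\), then \(\nu=r\), so that a single class group determines
the degree and the length of the whole tower (Corollary \ref{c:Read}).
For \(p\ge 5\), the group \(\Cl_p(L)\) is cyclic exactly for Zassenhaus type \((3,3)\).
For \(p=3\), it is cyclic for \(1\,794\) of the \(2\,020\) complex fields in \cite{Ma3}.

Two questions remain open.
If \(r=s+t\), the class group of \(K_1\) gives only the lower bound \(\nu\ge r\).
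If \(\Cl_p(L)\) is not cyclic, we only prove \(\ell_p(K)\ge 3\).

The use of complex conjugation to restrict the relations of \(G\)
goes back to Koch and Venkov \cite{KoVe}; see also \cite{Sc,BBH}.
In these papers the relators are inverted by complex conjugation.
In \S\ \ref{s:Even} we pass to the commutator subgroup \(G'\),
whose relators can be chosen \textit{fixed} by complex conjugation.
This property persists for CM-fields.
In \S\ \ref{s:TwoStage} it yields a formula for the top layer of \(G''\)
and the criterion for two stages.
In \S\ \ref{s:RankThree} we reduce the relators to three \(p\)-adic parameters
and an exponent, and we realize the parameters in a Clifford algebra.
The results are connected with principalization in \S\ \ref{s:Princ}
and applied to the fields of \cite{Ma3} in \S\ \ref{s:Numerical}.
The theorems which we quote are collected in the Appendix.
The preprint \cite{Lu} enters only through Corollary \ref{c:Finite},
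which gives finiteness in the case \(r=s+t\).

\section{Even relations of the tower group}
\label{s:Even}

Throughout, \(p\) is odd.
Subgroups and ideals are closed, generation is topological,
\(\lbrack g,h\rbrack=g^{-1}h^{-1}gh\),
and \(\gamma_k\) denotes the lower central series.

\begin{definition}
\label{d:Adm}
A CM-field \(K\) with maximal real subfield \(K^+\) is \textit{admissible}
if \(p\nmid\h(K^+)\), if \(K\) contains no primitive \(p\)th root of unity,
and if \(\Cl_p(K)\) is of type \((q',q)\) with \(q'\ge q>1\).
\end{definition}

Every complex quadratic field of \(p\)-class rank two is admissible.
Unless stated otherwise, \(K\) is admissible and \(G=\Gal(K_\infty\vert K)\).
Fix a complex conjugation \(\sigma\in\Gal(K_\infty\vert K^+)\).
It acts on \(G\), and it inverts \(G/G'\simeq\Cl_p(K)\), since \(p\nmid\h(K^+)\).

For a pro-\(p\) group \(H\) with an action of \(\sigma\),
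we call \(g\in H\) \textit{even} if \(g^\sigma=g\)
and \textit{odd} if \(g^\sigma=g^{-1}\).
We write \(H^+\) and \(H^-\) for the sets of these elements.
If \(H\) is abelian, then \(H=H^+\oplus H^-\).
Even and odd elements lift along equivariant epimorphisms:
if \(g\) is any lift, then \(g(g^{-1}g^\sigma)^{1/2}\), resp. \((g(g^\sigma)^{-1})^{1/2}\),
is an even, resp. odd, lift.
By Artin reciprocity, and because \(p\) is odd, we have
\[A:=G'/G''\simeq\Cl_p(K_1),\qquad A^+\simeq\Cl_p(L),\]
where \(L\) is the fixed field of \(\sigma\) in \(K_1\).

Choose odd generators \(x,y\) of \(G\)
whose images form a basis of \(G/G'\), with orders \(q\) and \(q'\).
Let \(\F\) be the free pro-\(p\) group on \(x,y\), with \(\sigma\) inverting both,
and write \(G=\F/R\). Then
\[G'=\F'/N,\qquad N=R\cap\F'.\]
Normal closures in \(\F\) are denoted by \(\ncl{\ }\).

\begin{proposition}
\label{p:Even}
We have \(N=\ncl{N^+}\).
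If \(K\) is quadratic, then moreover \(N=\lbrack R,\F\rbrack\).
\end{proposition}

\begin{proof}
By Hopf's formula and Theorem \ref{a:Sh}, the group
\(N/\lbrack R,\F\rbrack=\mathrm{H}_2(G,\Z_p)\)
is an equivariant quotient of \(\mathcal{O}_K^\times\otimes\Z_p\).
Real units and roots of unity generate a subgroup of index at most two
in \(\mathcal{O}_K^\times\).
Hence \(\sigma\) acts trivially on \(\mathcal{O}_K^\times\otimes\Z_p\),
and this module vanishes if \(K\) is quadratic.

The commutator induces an epimorphism
\((R/N)\otimes(\F/\F')\to\lbrack R,\F\rbrack/\lbrack N,\F\rbrack\).
Both factors are inverted by \(\sigma\), because \(R/N\) embeds into \(\F/\F'\).
Therefore \(\sigma\) acts trivially on \(\lbrack R,\F\rbrack/\lbrack N,\F\rbrack\),
and thus on \(N/\lbrack N,\F\rbrack\).
It follows that \(N=N^+\lbrack N,\F\rbrack\),
which implies \(N=\ncl{N^+}\), since \(\F\) is a pro-\(p\) group.
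\end{proof}

Let \(\Lambda\) be the completed group ring of \(\F/\F'\) over \(\Z_p\), and put
\[X=\tfrac12(x-x^{-1}),\qquad Y=\tfrac12(y-y^{-1}).\]
Since \(x=X+\sqrt{1+X^2}\), we have \(\Lambda=\Z_p[[X,Y]]\),
with augmentation ideal \(J=(X,Y)\).
The automorphism \(f\mapsto\bar f\) induced by \(\sigma\) changes the signs of \(X\) and \(Y\).
The \(\Lambda\)-module \(\F'/\F''\) is free on \(\lbrack x,y\rbrack\) (see \cite{Ih}).
Choose an even element \(c\in\F'\) with \(c\equiv\lbrack x,y\rbrack\pmod{\gamma_3(\F)}\).
We identify \(\F'/\F''\) with \(\Lambda\) by \(c\mapsto 1\).
This is compatible with \(\sigma\), and \(\gamma_{k+2}(\F)\) has image \(J^k\).
As \(\F'/\gamma_3(\F)\) is procyclic, we also have
\begin{equation}
\label{e:Gamma5}
\F''=\lbrack\F',\gamma_3(\F)\rbrack\le\gamma_5(\F).
\end{equation}
If \(I\) denotes the image of \(N\) in \(\Lambda\), then Proposition \ref{p:Even} gives
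\begin{equation}
\label{e:Ideal}
A=\Lambda/I,\qquad I=I^+\Lambda .
\end{equation}
In particular, we may regard \(A\) as a ring.

\begin{lemma}
\label{l:Rank}
Let \(q_0\) be the order of \(G'/\gamma_3(G)\).
\begin{enumerate}
\item
We have \(q_0\mid q\), with equality if \(K\) is quadratic.
\item
We have \(I+J^2=(q_0,J^2)\).
Thus \(A/J^2A\) is free over \(\Z/q_0\Z\) with basis \(1,X,Y\).
\item
If \(G\) is non-abelian, then \(A\) has rank at least three.
The rank is three if and only if \(J^2\subseteq I+p\Lambda\),
and this holds if and only if \(\Cl_p(L)\) is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
In the exact sequence
\(\mathrm{H}_2(G,\Z_p)\to\mathrm{H}_2(G/G',\Z_p)\to G'/\gamma_3(G)\to 0\),
the middle term is cyclic of order \(q\),
and the first term vanishes for quadratic \(K\). This proves (1).
An even power series is congruent to its constant term modulo \(J^2\).
So (2) follows from \eqref{e:Ideal} and \(A/JA=G'/\gamma_3(G)\).
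If \(G\) is non-abelian, then \(p\mid q_0\) and \(A/(p,J^2)A\) has dimension three.
Hence the rank of \(A\) is at least three, with equality exactly when
\(X^2,XY,Y^2\in pA\).
These three elements generate the maximal ideal of \(A^+/pA^+\),
so the last condition says that \(A^+\) is cyclic.
\end{proof}

\section{Two-stage towers of \(p\)-class fields}
\label{s:TwoStage}

The group \(G''/\lbrack G'',G\rbrack\) describes the central part of the third stage.
It turns out to be determined by the Galois module \(\Cl_p(K_1)\).
Let \(A^G\) be the subgroup of ambiguous classes, that is, the annihilator of \(J\) in \(A\).

\begin{theorem}
\label{t:Third}
(The central part of the third stage)

For every admissible field \(K\), there is an isomorphism
\[G''/\lbrack G'',G\rbrack\simeq A^-/(A^-\cap A^G).\]
\end{theorem}

\begin{proof}
Put \(B=\F'/\lbrack\F'',\F\rbrack\) and \(Z=\F''/\lbrack\F'',\F\rbrack\).
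Let \(T\) be the image of \(N\) in \(B\).
Then \(G''/\lbrack G'',G\rbrack=Z/(Z\cap T)\).

We first determine \(Z\).
Since \(\F'\) is a free pro-\(p\) group,
\(\F''/\gamma_3(\F')\) is the completed exterior square of \(\Lambda\) over \(\Z_p\),
and \(Z\) is its group of \(\F\)-coinvariants.
The map \(f\otimes g\mapsto\bar fg\) identifies
the coinvariants of the completed tensor square with \(\Lambda\),
and it turns the interchange of the factors into the bar involution.
Hence we can identify \(Z\) with \(\Lambda^-\) in such a way that
elements of \(B\) with images \(f,g\in\Lambda\) have the commutator
\begin{equation}
\label{e:Bracket}
\lbrack f,g\rbrack=\bar fg-f\bar g .
\end{equation}
In particular, \(\sigma\) inverts \(Z\).

The group \(B\) has class two.
With the addition \(a+b=ab\lbrack a,b\rbrack^{-1/2}\)
it becomes a right \(\Z_p[[\F]]\)-module,
in which \(a^b-a=\lbrack a,b\rbrack\) for \(a,b\in B\).
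Its submodules are exactly the \(\F\)-invariant subgroups.
Since \(Z\) is odd, the projection \(B^+\to\Lambda^+\) is bijective.
The operators \(\xi=\frac12(x-x^{-1})\) and \(\eta=\frac12(y-y^{-1})\)
generate \(\Z_p[[\F]]\), and they map \(B^\pm\) into \(B^\mp\).
Thus \(T^++T^+\xi+T^+\eta\) is a submodule of \(T\).
It equals \(T\) by Proposition \ref{p:Even}, whence
\[T^-=T^+\xi+T^+\eta .\]

Consequently, \(Z\cap T\) consists of the elements \(a\xi+b\eta\)
with \(a,b\in T^+\simeq I^+\) and \(aX+bY=0\) in \(\Lambda\).
The solutions are \((a,b)=(gY,-gX)\), where \(g\) runs through
\[D=\lbrace g\in\Lambda^-\mid gJ\subseteq I\rbrace .\]
Let \(\tilde g\in B^-\) be a lift of \(g\).
Then \(\tilde g\eta\) and \(-\tilde g\xi\) are even lifts of \(gY\) and \(-gX\),
so they coincide with \(a\) and \(b\).
Therefore \(a\xi+b\eta=\tilde g(\eta\xi-\xi\eta)\).

For \(u,v\in\F\) we have \(vu=uv\lbrack v,u\rbrack\).
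As \(\F\) acts trivially on \(Z\), this gives
\[\tilde g\cdot vu-\tilde g\cdot uv
=\bigl\lbrack\tilde g\cdot uv,\lbrack v,u\rbrack\bigr\rbrack
=\bigl\lbrack\tilde g,\lbrack v,u\rbrack\cdot(uv)^{-1}\bigr\rbrack .\]
Summation yields \(\tilde g(\eta\xi-\xi\eta)=\lbrack g,m\rbrack\), where
\[m=\tfrac14\sum_{\varepsilon,\delta=\pm1}\varepsilon\delta\,
\lbrack y^\delta,x^\varepsilon\rbrack\cdot(x^\varepsilon y^\delta)^{-1}\in\Lambda .\]
The four summands are permuted by \(\sigma\), and each is congruent to \(-1\) modulo \(J\).
So \(m\) is a unit of \(\Lambda^+\), and \(\lbrack g,m\rbrack=-2mg\) by \eqref{e:Bracket}.
Since \(D\) is a \(\Lambda^+\)-module, we obtain \(Z\cap T=D\).
Finally, \(\Lambda^-/D=A^-/(A^-\cap A^G)\).
\end{proof}

\begin{theorem}
\label{t:TwoStage}
(Criterion for two stages)

Let \(K\) be admissible and \(G\) non-abelian. The following statements are equivalent.
\begin{enumerate}
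\item \(\ell_p(K)=2\).
\item The second \(p\)-class group \(G/G''\) has nilpotency class at most three.
\item \(\h_p(L)=q_0\).
\item \(\Cl_p(K_1)\) is homocyclic of rank three.
\end{enumerate}
In this case \(G\) has class exactly three and \(\Cl_p(K_1)\) is of type \((q_0,q_0,q_0)\).
\end{theorem}

\begin{proof}
Statement (2) means \(J^2A=0\).
The group \(G''\) is trivial if and only if \(G''=\lbrack G'',G\rbrack\).
By Theorem \ref{t:Third}, this is equivalent to \(JA^-=0\),
and thus to (2), because \(X,Y\in A^-\subseteq JA\).

By Lemma \ref{l:Rank}, the group \((A/J^2A)^+\) has order \(q_0\).
So (3) holds if and only if \(X^2,XY,Y^2\) vanish in \(A\), which is (2).
The same lemma shows that (2) implies (4) and the last assertion.

Suppose that \(A\) is of type \((n,n,n)\).
Then \(1,X,Y\) is a basis of \(A\) over \(\Z/n\Z\), by Lemma \ref{l:Rank},
and the even elements \(X^2,XY,Y^2\) are scalars \(\lambda_1,\lambda_2,\lambda_3\).
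The identities \(\lambda_1Y=\lambda_2X\) and \(\lambda_2Y=\lambda_3X\)
force all three to vanish. Thus (4) implies (2).
\end{proof}

\begin{corollary}
\label{c:TwoStage}
Let \(K\) be an arbitrary complex quadratic field.
Then \(\ell_p(K)=2\) if and only if
\(\Cl_p(K)\) is of type \((q',q)\) with \(q'\ge q>1\) and \(\h_p(L)=q\).
The condition \(\h_p(L)=q\) can be replaced by \(\Cl_p(K_1)\simeq(q,q,q)\).
The tower then has degree \(q'q^4\) over \(K\).
\end{corollary}

\begin{proof}
If \(\Cl_p(K)\) is cyclic, then so is \(G\).
If its rank is at least three, the tower is infinite by Theorem \ref{a:KV}.
For rank two, we have \(q_0=q>1\) and Theorem \ref{t:TwoStage} applies.
\end{proof}

\section{Hilbert \(p\)-class fields of \(p\)-class rank three}
\label{s:RankThree}

By Lemma \ref{l:Rank}, three is the smallest rank of a non-trivial group \(\Cl_p(K_1)\).
We now determine the entire tower in this case.
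Fix even elements \(g_1,g_2,g_3\in\F'\) with images \(X^2,XY,Y^2\) in \(\Lambda\).
By \eqref{e:Gamma5},
\begin{equation}
\label{e:Lead}
g_1\equiv\lbrack\lbrack c,x\rbrack,x\rbrack,\quad
g_2\equiv\lbrack\lbrack c,x\rbrack,y\rbrack,\quad
g_3\equiv\lbrack\lbrack c,y\rbrack,y\rbrack\pmod{\gamma_5(\F)}.
\end{equation}

\subsection{Powerful commutator subgroups}

The idea of looking for a powerful open subgroup is taken from \cite{Pi,AhPi}.
For the commutator subgroup, no computation is required.

\begin{lemma}
\label{l:Powerful}
Let \(N_0\le\F'\) be a \(\sigma\)-invariant normal subgroup of \(\F\)
whose image \(I_0\) in \(\Lambda\) satisfies \(J^2\subseteq I_0+p\Lambda\).
Then \(H=\F'/N_0\) has the following properties.
\begin{enumerate}
\item \(H\) is powerful and is generated by \(c,c^x,c^y\).
\item \(H^{p^k}\) is the image of \(\ncl{c^{p^k}}\) and has index at most \(p^{3k}\).
\item \(H^+\) is generated by \(c\).
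\end{enumerate}
\end{lemma}

\begin{proof}
Put \(\Gamma=\F/N_0\).
The hypothesis and \eqref{e:Gamma5} give
\(\gamma_4(\Gamma)\le H^pH'\le H^p\gamma_5(\Gamma)\).
The lower central series of the pro-\(p\) group \(\Gamma/H^p\)
is therefore stationary from the fourth term on, so this term is trivial.
Hence \(H'\le\gamma_4(\Gamma)\le H^p\), and \(H\) is powerful.
Its Frattini quotient \(\Lambda/(I_0+p\Lambda)\) is spanned by \(1,x,y\).
This proves (1), and (2) follows from Theorem \ref{a:Powerful}.

The even part of \(H/H^p\) is generated by \(c\).
By Theorem \ref{a:Powerful}, the even part of \(H^{p^k}/H^{p^{k+1}}\)
is generated by \(c^{p^k}\).
Successive approximation shows that each even element is a \(p\)-adic power of \(c\).
\end{proof}

\subsection{A family of Clifford algebras}

For \(b=(b_1,b_2,b_3)\in(p\Z_p)^3\),
let \(\mathcal{C}_b\) be the \(\Z_p\)-algebra with generators \(\bi,\bj\) and relations
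\[\bi^2=b_1,\qquad\bi\bj+\bj\bi=2b_2,\qquad\bj^2=b_3 .\]
It is a local ring with basis \(1,\bi,\bj,\omega\), where \(\omega=\frac12(\bi\bj-\bj\bi)\).
The element \(\omega\) anticommutes with \(V=\Z_p\bi+\Z_p\bj\), and
\begin{equation}
\label{e:Cliff}
\omega^2=\Delta:=b_2^2-b_1b_3,\qquad
\omega\bi=b_2\bi-b_1\bj,\qquad
\omega\bj=b_3\bi-b_2\bj .
\end{equation}
In particular, \(\Delta\in p^2\Z_p\) and \(\omega V\subseteq pV\).
Define a homomorphism \(\rho_b\) from \(\F\)
to the pro-\(p\) group of principal units of reduced norm one by
\[\rho_b(x)=\sqrt{1+b_1}+\bi,\qquad\rho_b(y)=\sqrt{1+b_3}+\bj .\]
It is equivariant if \(\sigma\) acts on \(\mathcal{C}_b\)
by changing the signs of \(\bi\) and \(\bj\).
For an even element \(g\in\F\), we therefore have
\begin{equation}
\label{e:Log}
\rho_b(g)=\sqrt{1+w_g^2\Delta}+w_g\omega=\exp(\psi_g\omega),\qquad
\psi_g=\sum_{k\ge 0}\binom{-1/2}{k}\frac{w_g^{2k+1}\Delta^k}{2k+1},
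\end{equation}
with some \(w_g=w_g(b)\in\Z_p\).
The series is that of the inverse hyperbolic sine.

\begin{lemma}
\label{l:Hensel}
The number \(\psi_c\) is a unit.
The quotients \(\lambda_k(b)=\psi_{g_k}/\psi_c\) satisfy
\[\rho_b(g_k)=\rho_b(c)^{\lambda_k(b)}\quad\text{for }1\le k\le 3,\]
and \(\lambda=(\lambda_1,\lambda_2,\lambda_3)\) is an isometry of \((p\Z_p)^3\) onto itself.
\end{lemma}

\begin{proof}
The construction of \(\rho_b\) can be carried out over \(\Z_p[[b_1,b_2,b_3]]\),
so each \(w_g\) is a power series in \(b\) with coefficients in \(\Z_p\).
Give degree one to \(\bi,\bj\) and degree two to the \(b_k\).
Up to terms of higher degree, \(x\) and \(y\) are mapped to \(1+\bi\) and \(1+\bj\).
Hence the image of an iterated group commutator is \(1\) plus
the corresponding Lie bracket, up to terms of higher degree. We have
\[\lbrack\bi,\bj\rbrack=2\omega,\qquad
\lbrack\lbrack\omega,v\rbrack,v'\rbrack=2(vv'+v'v)\omega\quad\text{for }v,v'\in V .\]
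By \eqref{e:Lead}, the series \(w_c\) has constant term \(2\),
and \(w_{g_k}-8b_k\) has neither constant nor linear terms.

Substitute \(b=pz\), and let \(\mathcal{R}\) be the ring of power series in \(z\)
over \(\Z_p\) whose coefficients tend to zero.
Then \(w_c\in 2+p\mathcal{R}\) and \(w_{g_k}\in p(8z_k+p\mathcal{R})\).
For \(k\ge 1\), the elements \(\Delta^k/(2k+1)\) lie in \(p\mathcal{R}\)
and tend to zero, also for \(p=3\).
Thus \(\psi_g\in w_g(1+p\mathcal{R})\). So \(\psi_c\) is a unit, and
\[\lambda(pz)=p\,(4z+p\,\theta(z))\quad\text{with }\theta\in\mathcal{R}^3 .\]
Since \(\theta\) does not increase distances on \(\Z_p^3\), the map \(\lambda\) is an isometry.
An isometry of a compact metric space into itself is surjective.
The formula for \(\rho_b(g_k)\) follows from \eqref{e:Log}.
\end{proof}

We put
\[N_b=\ncl{\,g_kc^{-\lambda_k(b)}\mid 1\le k\le 3\,}.\]
This subgroup lies in the kernel of \(\rho_b\)
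and satisfies the hypothesis of Lemma \ref{l:Powerful}.

Suppose now that \(\Delta\ne 0\), so that \(\mathcal{C}_b\otimes\Q_p\) is a quaternion algebra.
By \eqref{e:Cliff}, the group \(V/\omega V\) is of type \((p^\beta,p^\alpha)\),
where \(1\le\alpha\le\beta\) and \(\alpha+\beta=v_p(\Delta)\).
Consider the following lattices of pure quaternions:
\[W=\Z_p\omega\oplus V,\qquad M=\Z_p\omega\oplus\omega V .\]
For \(v,v'\in V\), we have
\(\omega\cdot\omega v=-\omega v\cdot\omega=\Delta v\in p\,\omega V\)
and \(\omega v\cdot\omega v'=-\Delta vv'\).
Hence \(MM\subseteq p^2\Z_p+pM\), and the Lie brackets are
\begin{equation}
\label{e:Derived}
\lbrack W,W\rbrack=M,\qquad\lbrack M,M\rbrack=\Delta W\subseteq pM,\qquad
M/\lbrack M,M\rbrack\simeq\Z_p/\Delta\Z_p\oplus V/\omega V .
\end{equation}
The last two summands are the even and the odd part.
It follows that \(\mathfrak{O}=\Z_p+p^{-1}M\) is an order, and that
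\[U=U_b:=\lbrace g\in 1+p\mathfrak{O}\mid\mathrm{nrd}(g)=1\rbrace=\exp(M)\]
is a uniform group of dimension three (Theorem \ref{a:Uniform}).
Its subgroup \(U^{p^k}=\exp(p^kM)\) is the principal congruence subgroup of level \(p^{k+1}\).
We write \(U^{p^\infty}=1\) and \(c^{p^\infty}=1\).

\begin{lemma}
\label{l:Model}
If \(\Delta\ne 0\), then \(\rho_b\) induces an isomorphism \(\F'/N_b\simeq U_b\).
\end{lemma}

\begin{proof}
The group \(H=\F'/N_b\) is generated by \(c,c^x,c^y\).
Since \(\omega\) anticommutes with \(V\), the images of these elements are the exponentials of
\[\psi_c\,\omega,\qquad\psi_c\,\omega\rho_b(x)^2,\qquad\psi_c\,\omega\rho_b(y)^2 .\]
Here \(\rho_b(x)^2=1+2b_1+2\sqrt{1+b_1}\,\bi\), and similarly for \(y\).
So the three displayed elements form a basis of \(M\), and \(\rho_b\) maps \(H\) onto \(U\).
For every \(k\), the index of \(H^{p^k}\) is at most \(p^{3k}\),
which is the index of \(U^{p^k}\).
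Hence all the maps \(H/H^{p^k}\to U/U^{p^k}\) are bijective, and so is \(H\to U\).
\end{proof}

\subsection{Structure and length of the tower}

\begin{theorem}
\label{t:Structure}
(Structure of the tower group)

Let \(K\) be admissible, and suppose that \(\Cl_p(K_1)\) has rank three
or, equivalently, that \(\Cl_p(L)\) is non-trivial and cyclic.
Then \(G^+\) is procyclic, say of order \(p^\nu\) with \(1\le\nu\le\infty\).
There exists \(b\in(p\Z_p)^3\) with \(\Delta\ne 0\) and a \(\sigma\)-equivariant isomorphism
\[\Gal(K_\infty\vert K_1)=G'\simeq U_b/U_b^{p^\nu}.\]
The group \(G\) is isoclinic to \(\rho_b(\F)/U_b^{p^\nu}\), and
\(\lbrack K_\infty:K\rbrack=p^{3\nu}\,\h_p(K)\).
\end{theorem}

\begin{proof}
We have \(G^+\le G'\), since \(\sigma\) inverts \(G/G'\).
By Lemmas \ref{l:Rank} and \ref{l:Powerful}, the group \(G^+\) is generated by \(c\).
Hence each \(g_k\) is a power of \(c\) in \(G\).
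The exponents are divisible by \(p\), as one sees in \(A/(p,J)A\simeq\Z/p\Z\).
By Lemma \ref{l:Hensel}, they are of the form \(\lambda_k(b)\), and then \(N_b\le N\).

The image of \(N^+\) in \(\F'/N_b\) consists of even elements.
These are powers of \(c\) by Lemma \ref{l:Powerful},
and they are trivial in \(G\), so they are powers of \(c^{p^\nu}\).
Now Proposition \ref{p:Even} gives
\begin{equation}
\label{e:Kernel}
N=N_b\,\ncl{c^{p^\nu}}.
\end{equation}
Since \(\lambda\) is an isometry, the subgroup \(N_b\ncl{c^{p^k}}\)
depends only on \(b\) modulo \(p^k\).
If \(\nu\) is finite, we can therefore change \(b\) so that \(\Delta\ne 0\).

If \(\nu=\infty\), then \(\Delta\ne 0\) holds automatically.
Suppose on the contrary that \(\Delta=0\).
For given \(k\), choose \(b'\equiv b\pmod{p^k}\) with discriminant \(\Delta'\ne 0\).
Then \(p^k\mid\Delta'\), and \(G'/(G')^{p^k}\simeq U_{b'}/U_{b'}^{p^k}\)
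by \eqref{e:Kernel} and Lemmas \ref{l:Powerful} and \ref{l:Model}.
By \eqref{e:Derived} and Theorem \ref{a:Uniform},
this group has a cyclic quotient of order \(p^k\).
As \(k\) is arbitrary, this contradicts the finiteness of \(\Cl_p(K_1)\).

The isomorphism and the degree now follow from \eqref{e:Kernel}
and the same two lemmas.
Both \(G\) and \(\rho_b(\F)/U_b^{p^\nu}\) are quotients of \(\F/N\)
by normal subgroups which meet \(\F'/N\) trivially, so they are isoclinic.
\end{proof}

\begin{theorem}
\label{t:Length}
(Length of the tower)

In the situation of Theorem \ref{t:Structure},
let \(\alpha\le\beta\) be the exponents attached to \(b\).
Then \(\Cl_p(K_1)\) is of type \((p^r,p^s,p^t)\), where
\begin{equation}
\label{e:rst}
r=\min(\nu,\alpha+\beta),\qquad s=\min(\nu,\beta),\qquad t=\min(\nu,\alpha),
\end{equation}
and \(\h_p(L)=p^r\). The length of the tower is
\begin{equation}
\label{e:Length}
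\ell_p(K)=1+\inf\lbrace j\ge 0\mid\mu_j\ge\nu\rbrace,\qquad
\mu_j=\Bigl\lfloor\frac{2^{j+1}}{3}\Bigr\rfloor(\alpha+\beta)-
\begin{cases}0&\text{for even }j,\\ \beta&\text{for odd }j.\end{cases}
\end{equation}
The first thresholds are
\(\mu_1=\alpha\), \(\mu_2=2\alpha+2\beta\), \(\mu_3=5\alpha+4\beta\), \(\mu_4=10\alpha+10\beta\).
\end{theorem}

\begin{proof}
By Theorem \ref{a:Uniform}, we have \(A\simeq M/(\lbrack M,M\rbrack+p^\nu M)\).
So the first assertions follow from \eqref{e:Derived}.
The same theorem shows inductively that the \(j\)th derived subgroup of \(U\)
is \(\exp(M^{(j)})\), where \(M^{(j)}\) is the \(j\)th derived Lie lattice.
By \eqref{e:Derived},
\[M^{(j)}=\Delta^{d_j}M\ \text{ for even }j,\qquad
M^{(j)}=\Delta^{d_j}W=\Delta^{d_j-1}\lbrack M,M\rbrack\ \text{ for odd }j,\]
where \(d_0=0\), \(d_{j+1}=2d_j+1\) for even \(j\), and \(d_{j+1}=2d_j\) for odd \(j\).
The solution is \(d_j=\lfloor 2^{j+1}/3\rfloor\).
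The smallest elementary divisor of \(\lbrack M,M\rbrack\) in \(M\) is \(p^\alpha\).
Hence \(\mu_j\) is the largest exponent with \(M^{(j)}\subseteq p^{\mu_j}M\),
and the \(j\)th derived subgroup of \(G'\) is trivial if and only if \(\mu_j\ge\nu\).
\end{proof}

\begin{corollary}
\label{c:Read}
(The tower via the structure of \(\Cl_p(K_1)\))

Let \(K\) be admissible, and let \(\Cl_p(K_1)\) be of type \((p^r,p^s,p^t)\)
with \(r\ge s\ge t\ge 1\). Then \(r\le s+t\).
\begin{enumerate}
\item
If \(r<s+t\), then \(\lbrack K_\infty:K\rbrack=p^{3r}\h_p(K)\)
and \(\Cl_p(K_2)\) is of type \((p^{r-t},p^{r-s})\).
The length is \(2\) for \(r=t\), and \(3\) for \(r>t\).
\item
If \(r=s+t\), then \(\nu\ge r\) and \(\ell_p(K)\ge 3\).
The length is given by \eqref{e:Length} with \(\alpha=t\) and \(\beta=s\).
\end{enumerate}
\end{corollary}

\begin{proof}
The inequalities \(r\le s+t\le\alpha+\beta\) follow from \eqref{e:rst}.
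In case (1) we have \(r<\alpha+\beta\), and therefore \(\nu=r<\mu_2\).
Moreover, \(\nu\le\mu_1\) is equivalent to \(r=t\).
The group \(G''\) is abelian, and the logarithm identifies it with
the image of \(\lbrack M,M\rbrack\) in \(M/p^rM\), which has the stated type.
In case (2) we have \(t\le s<r\le\nu\), whence \(\alpha=t\), \(\beta=s\) and \(\nu>\mu_1\).
\end{proof}

For completeness, we record the consequence of Luo's theorem in case (2).

\begin{corollary}
\label{c:Finite}
If \(K\) in Theorem \ref{t:Structure} is quadratic, then \(\nu\) is finite.
\end{corollary}

\begin{proof}
Suppose that \(\nu=\infty\).
Then \(\rho_b\) is trivial on \(N=\lbrack R,\F\rbrack\), by \eqref{e:Kernel}.
So \(\rho_b(R)\) is a pro-\(p\) group of central quaternions of norm one, and thus trivial.
Over a splitting field, \(\rho_b\) becomes
a two-dimensional \(p\)-adic representation of \(G\) with infinite image.
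This contradicts Theorem \ref{a:Luo}.
\end{proof}

\begin{example}
\label{x:BB}
For \(\alpha=\beta=1\), the thresholds are \(1,4,9,20,\ldots\),
and \(\mu_j\ge\nu\) is equivalent to \(3\nu+3<2^{j+2}\). Hence
\begin{equation}
\label{e:BB}
\ell_p(K)=\lfloor\log_2(3\nu+3)\rfloor .
\end{equation}
This agrees with the derived length of the groups of order \(3^{3\nu+2}\) in \cite{BaBu}.
That family also shows that group theory alone cannot bound \(\nu\) in case (2).
\end{example}

\section{Principalization and towers of complex quadratic fields}
\label{s:Princ}

In this section \(K\) is complex quadratic with \(\Cl_p(K)\) of type \((q',q)\), \(q'\ge q>1\).

\subsection{Primes \(p\ge 5\)}

The odd elements \(x^q\) and \(y^{q'}\) of \(G'\) have odd lifts \(v_1,v_2\in\F'\).
Let \(f_1,f_2\in\Lambda^-\) be their images,
and let \(l_1,l_2\in\mathbb{F}_pX+\mathbb{F}_pY\) be the linear parts of \(f_1,f_2\) modulo \(p\).
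Since \(N=\lbrack R,\F\rbrack\), we have \(R=\ncl{x^qv_1^{-1},\,y^{q'}v_2^{-1}}\),
and \(N\) is the normal closure of the commutators of these two relators with \(x\) and \(y\).
Therefore
\begin{equation}
\label{e:Four}
I=\bigl((x-1)f_1,\ (y-1)f_1-uS_x,\ (x-1)f_2+uS_y,\ (y-1)f_2\bigr),
\end{equation}
where \(u\in 1+J\) is the image of \(\lbrack x,y\rbrack\),
\(S_x=1+x+\ldots+x^{q-1}\), and \(S_y=1+y+\ldots+y^{q'-1}\).

Let \(p\ge 5\). Then \(S_x,S_y\in(p,J^4)\).
By Lemma \ref{l:Rank} and Nakayama's lemma, \(\Cl_p(L)\) is cyclic if and only if
the forms \(Xl_k,Yl_k\) span all quadratic forms,
that is, if and only if \(l_1,l_2\) are linearly independent.
This is the condition that \(G\) has Zassenhaus type \((3,3)\).

\begin{theorem}
\label{t:Five}
(The tower via the class number of \(L\))

Let \(p\ge 5\), and suppose that \(\Cl_p(L)\) is cyclic of order \(n\).
Then \(q\le n\le\h_p(K)\) and
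\[\Cl_p(K_1)\simeq\Z/n\Z\times\Cl_p(K)/\Cl_p(K)^n .\]
If \(n<\h_p(K)\), the tower has degree \(n^3\h_p(K)\),
and its length is \(2\) for \(n=q\) and \(3\) for \(n>q\).
If \(n=\h_p(K)\), the length is at least \(3\)
and is given by \eqref{e:Length} with \(p^\alpha=q\) and \(p^\beta=q'\).
\end{theorem}

\begin{proof}
We have \(A^+=\Z/n\Z\), and \(q\mid n\) by Lemma \ref{l:Rank}.
Let \(\lambda_1,\lambda_2,\lambda_3\in A^+\) be the images of \(X^2,XY,Y^2\).
The \(\Lambda^+\)-module \(\Lambda^-\) is generated by \(X,Y\),
with the defining relations \(X^2\cdot Y=XY\cdot X\) and \(XY\cdot Y=Y^2\cdot X\).
By \eqref{e:Ideal}, we have \(A^-=\Lambda^-\otimes_{\Lambda^+}A^+\).
So \(A^-\) is isomorphic to the cokernel of the matrix
\(\Omega=\left(\begin{smallmatrix}\lambda_1&\lambda_2\\ \lambda_2&\lambda_3\end{smallmatrix}\right)\)
over \(\Z/n\Z\).

Since \(J^{p-1}A\subseteq J^4A\subseteq p^2A\),
the sum \(1+z+\ldots+z^{p-1}\) is \(p\) times a unit of \(A\) for every \(z\in 1+JA\).
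Hence \(S_x\) and \(S_y\) are \(q\) and \(q'\) times units of \(A\).
By \eqref{e:Four}, there are units \(e_1,e_2\) with
\[Xf_1=0,\qquad Yf_1=qe_1,\qquad Xf_2=q'e_2,\qquad Yf_2=0\qquad\text{in }A.\]
Taking even parts, we may assume that \(e_1,e_2\in A^+\).
As \(l_1,l_2\) are independent, the pair \(f_1,f_2\in A^-\) arises from \(X,Y\)
by an invertible matrix over \(\Z/n\Z\).
Thus \(\Omega\) is equivalent to \(\mathrm{diag}(q,q')\), which gives the structure of \(A\).

In the notation of Theorem \ref{t:Length}, we now have
\(p^r=n\) and \(p^{s+t}=q\min(q',n)\).
So \(r\le s+t\) implies \(n\le qq'\), and \(r=s+t\) holds exactly for \(n=qq'\).
The rest follows from Corollary \ref{c:Read}.
\end{proof}

Let \(C=\Cl_p(K)\) be of type \((p,p)\).
Each line \(m<C\) is the norm group of an unramified cyclic extension \(E_m\vert K\) of degree \(p\).
We denote by \(\varkappa(m)\le C\) the group of classes which become principal in \(E_m\).
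The next theorem answers the question of Scholz and Taussky
on two-stage towers for all \(p\ge 5\).
For computations with \(p=5\) and \(p=7\), see \cite{Ma4}.

\begin{theorem}
\label{t:pp}
(The tower via the principalization type)

Let \(p\ge 5\) and \(\Cl_p(K)\simeq(p,p)\).
If \(\h_p(E_m)\ne p^3\) for some \(m\), then \(\ell_p(K)\ge 3\).
Otherwise \(\varkappa\) is a projective permutation of the \(p+1\) lines,
and \(\ell_p(K)=2\) if and only if its order is different from \(2\).
If its order is \(2\), then \(\lvert G\rvert=p^{3\nu+2}\) with \(\nu\ge 2\),
and the length is given by \eqref{e:BB}.
\end{theorem}

\begin{proof}
Identify \(C\) with \(\mathbb{F}_pX+\mathbb{F}_pY\) by \(x\mapsto X\), \(y\mapsto Y\),
and let \(P\) be the endomorphism of \(C\) with \(PX=l_1\) and \(PY=l_2\).
The ideal \(I\) is contained in \(\mathfrak{a}=(p,J^2)\).
The space \(\mathfrak{a}/(p,J)\mathfrak{a}\) has the basis \(X^2,XY,Y^2,p\),
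and the generators \eqref{e:Four} have the images
\begin{equation}
\label{e:Images}
Xl_1,\qquad Yl_1-p,\qquad Xl_2+p,\qquad Yl_2 .
\end{equation}
The determinant of these four vectors is \(\pm\,\mathrm{tr}(P)\det(P)\).
By Theorem \ref{t:TwoStage}, the length is two exactly for \(I=\mathfrak{a}\).
By Nakayama's lemma, this means \(\mathrm{tr}(P)\det(P)\ne 0\).

For a given line \(m\), we can choose the generators so that \(m=\langle x\rangle\).
Then \(\h_p(E_m)=p\,\lvert A/XA\rvert\).
Putting \(X=0\) in \eqref{e:Images}, we see that \(\lvert A/XA\rvert=p^2\)
if and only if \(P(C)\not\subseteq m\).
Hence all \(\h_p(E_m)\) equal \(p^3\) if and only if \(P\) is invertible.
This proves the first assertion.

Let \(P\) be invertible, and put \(Q=G/\gamma_4(G)\).
By Lemma \ref{l:Rank}, the group \(Q'\) is elementary abelian and
\(\gamma_3(Q)=\mathbb{F}_pX+\mathbb{F}_pY\).
Since \(Q\) has class \(3<p\), the \(p\)th power map is an endomorphism of \(Q\),
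and it induces \(P:C\to\gamma_3(Q)\).
The preimage \(Q_m<Q\) of \(m\) has the commutator subgroup \(m\le\gamma_3(Q)\).
The transfer \(Q\to Q_m/Q_m'\) agrees with the \(p\)th power map outside of \(Q_m\),
hence everywhere. Its kernel in \(C\) is the line \(P^{-1}(m)\).
This line contains \(\varkappa(m)\), which is non-trivial by Hilbert's Theorem 94.
So \(\varkappa\) is induced by \(P^{-1}\).
It has order two if and only if \(\mathrm{tr}(P)=0\).
In that case \(\Cl_p(L)\) is cyclic of order \(n\ne p\), so \(n=p^2\),
and Theorem \ref{t:Five} gives \(\alpha=\beta=1\).
\end{proof}

\subsection{The prime \(p=3\) and section \(\mathrm{E}\)}

The types \(\mathrm{E.6}\), \(\mathrm{E.8}\), \(\mathrm{E.9}\), \(\mathrm{E.14}\)
belong to second \(3\)-class groups of unbounded nilpotency class,
the excited states of \cite[\S\ 4.5]{Ma3}.
The length three was established by computer for the ground state \cite{BuMa}
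and for some excited states \cite{Ma5},
and Mayer and Newman constructed infinite sequences of candidates for \(G\) (see \cite{Ma8}).
The following theorem covers all states.

\begin{theorem}
\label{t:E}
(Three stages for section \(\mathrm{E}\))

Let \(K\) be a complex quadratic field with \(\Cl_3(K)\simeq(3,3)\)
and principalization type in section \(\mathrm{E}\).
Write the nilpotency class of its second \(3\)-class group as \(2r+1\).
Then \(\ell_3(K)=3\), the tower has degree \(3^{3r+2}\) over \(K\),
and \(\Cl_3(K_2)\) is cyclic of order \(3^{r-1}\).
\end{theorem}

\begin{proof}
For these types, \(G/G''\) has coclass two and defect zero \cite{Ne,Ma2},
and its class is odd and at least five,
by \cite[Thm. 5.2]{Ma1} and \cite[\S\ 4.5]{Ma3}.
So \(r\ge 2\) is an integer.
By Nebelung's formula for the commutator subgroup \cite[Satz 4.2.4]{Ne},
which is reproduced in the appendix of \cite{Ma3},
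the group \(\Cl_3(K_1)\) is of type \((3^r,3^r,3)\).
Now apply Corollary \ref{c:Read}(1) with \(s=r\) and \(t=1\).
\end{proof}

\section{The algorithm and its results for \(2\,020\) quadratic fields}
\label{s:Numerical}

For a complex quadratic field \(K\) with \(\Cl_p(K)\) of type \((q',q)\),
the preceding theorems amount to the following procedure.
It needs no enumeration of \(p\)-groups and no field beyond \(K_1\).

\begin{enumerate}
\item
Compute \(\Cl_p(L)\). If its order is \(q\), the tower has two stages.
Otherwise it has at least three.
\item
If \(\Cl_p(L)\) is cyclic, find the type \((p^r,p^s,p^t)\) of \(\Cl_p(K_1)\).
For \(p\ge 5\), this type is supplied by Theorem \ref{t:Five}.
\item
Read off the degree and the length from Corollary \ref{c:Read}.
If \(r=s+t\), both are functions of the single parameter \(\nu\ge r\).
\end{enumerate}

Table \ref{tab:Result} applies this procedure to the complex quadratic fields
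with \(\Cl_3(K)\simeq(3,3)\) and discriminant \(-10^6<D<0\).
The types, class groups and frequencies are taken from \cite[\S\ 6]{Ma3}.
The columns for the degree and the length follow from
Corollaries \ref{c:TwoStage} and \ref{c:Read}.
In the first three rows they agree with the orders and lengths
found by \(p\)-group generation \cite{BuMa,Ma5,Ma6}.

\begin{table}[ht]
\caption{\(3\)-class field towers for \(\Cl_3(K)\simeq(3,3)\) and \(-10^6<D<0\)}
\label{tab:Result}
\renewcommand{\arraystretch}{1.15}
\begin{center}
\begin{tabular}{|l|c|l|l|r|}
\hline
 type & \(\Cl_3(K_1)\) & \(\lbrack K_\infty:K\rbrack\) & \(\ell_3(K)\) & freq. \\
\hline
 D & \((3,3,3)\) & \(3^5\) & \(2\) & \(936\) \\
 E & \((9,9,3)\) & \(3^8\) & \(3\) & \(383\) \\
 E\(\uparrow\) & \((27,27,3)\) & \(3^{11}\) & \(3\) & \(28\) \\
\hline
 H.4 & \((9,3,3)\) & \(3^{3\nu+2}\), \(\nu\ge 2\)
   & \(3\) up to \(\nu=4\), then \(4\) up to \(9\), \dots & \(297\) \\
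 H.4\(\uparrow\), G.16 & \((27,9,3)\) & \(3^{3\nu+2}\), \(\nu\ge 3\)
   & \(3\) up to \(\nu=6\), then \(4\) up to \(13\), \dots & \(142\) \\
 H.4\(\uparrow^2\), G.16\(\uparrow\) & \((81,27,3)\) & \(3^{3\nu+2}\), \(\nu\ge 4\)
   & \(3\) up to \(\nu=8\), then \(4\) up to \(17\), \dots & \(8\) \\
\hline
 G.19, coclass \(\ge 4\) & rank \(4\) & not determined & \(\ge 3\) & \(226\) \\
\hline
\multicolumn{4}{|r|}{total:} & \(2\,020\) \\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Appendix}
\label{s:Appendix}

We state the known results used above. The prime \(p\) is odd.

\subsection{Theorems on tower groups}

\begin{theorem}
\label{a:Sh}
(Shafarevich \cite{Sh}, in equivariant form)
For a totally complex number field \(K\), there is an epimorphism
\(\mathcal{O}_K^\times\otimes\Z_p\to\mathrm{H}_2(\Gal(K_\infty\vert K),\Z_p)\)
which commutes with the automorphisms of \(K\).
\end{theorem}

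This form is obtained as follows.
The field \(K_\infty\) has no unramified cyclic extension of degree \(p\).
So the Hochschild--Serre sequence embeds \(\mathrm{H}^2(\Gal(K_\infty\vert K),\Q_p/\Z_p)\) into
\(\mathrm{H}^2_{\mathrm{et}}(\mathrm{Spec}\,\mathcal{O}_K,\Q_p/\Z_p)\).
The latter group is dual to \(\mathcal{O}_K^\times\otimes\Z_p\)
by Artin--Verdier duality \cite[II.3]{Mi}. Both steps are functorial.

\begin{theorem}
\label{a:KV}
(Koch and Venkov \cite{KoVe})
A complex quadratic field of \(p\)-class rank at least three
has an infinite \(p\)-class field tower.
\end{theorem}

\begin{theorem}
\label{a:Luo}
(Luo \cite[Thm. 1.6]{Lu})
Let \(K\) be a complex quadratic field of \(p\)-class rank at most two,
and let \(\mathcal{A}\) be a complete Noetherian commutative local ring
with finite residue field of characteristic \(p\).
Then each continuous homomorphism \(\Gal(K_\infty\vert K)\to\mathrm{GL}_2(\mathcal{A})\)
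has finite image.
\end{theorem}

\subsection{Theorems on powerful groups}

A pro-\(p\) group \(H\) is \textit{powerful} if \(H'\le H^p\).

\begin{theorem}
\label{a:Powerful}
(see \cite[Thm. 3.6]{DDMS})
If \(H=\langle a_1,\ldots,a_d\rangle\) is powerful, then
\(H^{p^k}=\langle a_1^{p^k},\ldots,a_d^{p^k}\rangle\),
and the \(p^k\)th power map induces an epimorphism \(H/H^p\to H^{p^k}/H^{p^{k+1}}\).
\end{theorem}

\begin{theorem}
\label{a:Uniform}
(see \cite[Ch. 9]{DDMS} and \cite{GS})
Let \(\mathfrak{O}\) be a \(\Z_p\)-order,
and let \(M\subseteq p\mathfrak{O}\) be a lattice of rank \(d\)
with \(\lbrack M,M\rbrack\subseteq pM\).
Then \(U=\exp(M)\) is a uniform group,
generated by the exponentials of any basis of \(M\),
and \(U^{p^k}=\exp(p^kM)\) has index \(p^{dk}\).
Moreover, \(U'=\exp(\lbrack M,M\rbrack)\),
and the logarithm induces an isomorphism \(U/U'\simeq M/\lbrack M,M\rbrack\).
\end{theorem}

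We indicate why the last sentence includes \(p=3\).
Put \(M'=\lbrack M,M\rbrack\).
Brackets of length \(k\ge 2\) lie in \(p^{k-2}M'\).
In the Hausdorff series, and in the series for the logarithm of a commutator,
their coefficients have valuation at least \(-\lfloor(k-1)/(p-1)\rfloor\).
In the second series, the coefficients for \(k=3\) are \(p\)-integral. Hence
\[\log(e^me^{m'})\equiv m+m'\pmod{M'},\qquad
\log\lbrack e^m,e^{m'}\rbrack\equiv\lbrack m,m'\rbrack\pmod{pM'}.\]
The first congruence gives an epimorphism \(U\to M/M'\) with kernel \(\exp(M')\).
The second shows that commutators generate this uniform group.

\end{document}
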